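\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Pinned $k$-simplices in sets of dimension close to $k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d/2<k\le d$. We prove that a compact subset of $\R^d$ of Hausdorff dimension greater than $k-1+\frac{C}{2k-d}$, with $C$ an absolute constant, determines a set of pinned $k$-simplices of positive Lebesgue measure. This improves the threshold $\frac{d+k}{2}$ of Iosevich, Pham, Pham and Shen and its later refinements. For $k\ge(\frac12+c)d$ it shows that the optimal threshold exceeds $k-1$ by a quantity of order exactly $1/k$. We also obtain the sharp order for simplices with many pinned vertices, and new lower bounds, including $5/3$ for triangles in $\R^3$.
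\end{abstract}

\section{Introduction}
Iosevich, Pham, Pham and Shen \cite{IPPS} studied simplices in fractal sets by converting distances in $\R^d$ into dot products on a paraboloid in $\R^{d+1}$. One form of this correspondence is
\begin{equation}\label{eq:lift}
|x-y|^2=\tilde x\cdot\hat y+|y|^2,\qquad \tilde x=(x,|x|^2),\quad \hat y=(-2y,1).
\end{equation}
The distances from $x$ to $k$ given points are thus a linear projection of $\tilde x$, and one can build a simplex by applying a projection theorem to one vertex at a time. This cannot work for sets of dimension less than $k$, since the last vertex has to produce $k$ independent distances. In this paper we go below dimension $k$ by letting many vertices move at once.

\subsection{Pinned simplex problem}
\begin{definition}
Let $1\le m\le k\le d$ and $E\subset\R^d$. We write $T_k(E)\subset\R^{\binom{k+1}{2}}$ for the set of edge-length vectors of $k$-simplices with vertices in $E$. For $j=k+1-m$ and $y\in E^j$, put
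\[
T_{k,y}(E):=\Big\{\big((|x_i-y_a|)_{i\le m,\,a\le j},\,(|x_i-x_l|)_{i<l\le m}\big): x_1,\dots,x_m\in E\Big\}\subset\R^{mj+\binom m2}.
\]
When $m=k$, this is the set of $k$-simplices pinned at the point $y$.
\end{definition}

For $k=1$, asking when $T_k(E)$ has positive measure is Falconer's distance problem, for which the sharp threshold $d/2$ was recently obtained in \cite{OAI}. For general $k$, Greenleaf, Iosevich, Liu and Palsson \cite{GILP} showed that $\dim_H(E)>\frac{dk+1}{k+1}$ suffices, and that the threshold is at least $\max\{k-1,d/2\}$. For pinned simplices, the exponent $\frac{d+k+1}{2}$ of Erdo\u{g}an, Hart and Iosevich \cite{EHI} was improved as follows.

\begin{theorem}[\cite{IPPS}]\label{thm:IPPS}
If $E\subset\R^d$ is compact and $\dim_H(E)>\frac{d+k}{2}$, then $T_{k,y}(E)$ has positive measure for some $y\in E$.
\end{theorem}

This was extended to graphs with several pins in \cite{BFOPR}. The strongest pinned results that we have found in the literature are due to Borges, Ou and Pasquariello, and to Pham, Shen and Xue.

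\begin{theorem}[\cite{BOP}]\label{thm:BOP}
For $k<d$, the same conclusion holds if $\dim_H(E)>\frac{d^2+dk+k}{2d+1}$.
\end{theorem}

\begin{theorem}[\cite{PSX}]\label{thm:PSX}
For $2\le k<d$, the same conclusion holds if $\dim_H(E)>k$ and either $k=d-1$ or $E$ is a Salem set.
\end{theorem}

Our main result is the following.

\begin{theorem}[pinned simplex]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d/2<k\le d$, and let $E\subset\R^d$ be a compact set with
\[
\dim_H(E)>k-1+\min\Big\{1,\frac{C}{2k-d}\Big\}.
\]
Then $T_{k,y}(E)$ has positive Lebesgue measure for some $y\in E$.
\end{theorem}

In fact most of the vertices can be pinned.

\begin{theorem}[many pins]\label{thm:many}
Let $k\le d$ and $1\le m\le\frac{2k-d}{60}$, and let $E\subset\R^d$ be a compact set with
\[
\dim_H(E)>k-1+\frac{2000}{m}.
\]
Then $T_{k,y}(E)$ has positive Lebesgue measure for some $y\in E^{k+1-m}$.
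\end{theorem}

\begin{remark}
The exponents in Theorems \ref{thm:IPPS}--\ref{thm:PSX} are all at least $k$, and so is the unpinned exponent of \cite{GILP} when $k<d$. The bound $k$ contained in Theorem \ref{thm:main} follows quickly from known projection theorems. The point of the theorem is the passage from $k$ to $k-1+o(1)$.
\end{remark}

\subsection{Lower bounds}
\begin{theorem}\label{thm:sharp}
In each of the following cases there is a compact set $E\subset\R^d$ with $\dim_H(E)\ge s$ and the stated property.
\begin{itemize}
\item[(i)] If $1\le m\le k\le d$ and $s<k-1+\frac1m$: the set $T_{k,y}(E)$ is null for all $y\in E^{k+1-m}$.
\item[(ii)] If $k<d\le2k$ and $s<k-1+\frac{4}{5k-d+1}$: the set $T_k(E)$ is null.
\item[(iii)] If $d=3$ and $s<\frac53$: the set $T_2(E)$ is null.
\end{itemize}
\end{theorem}

By (i), Theorem \ref{thm:many} is sharp up to the constant $2000$. Together with Theorem \ref{thm:main}, (i) also shows that for every $c>0$ the pinned threshold is $k-1+\Theta_c(1/k)$ throughout the range $(\frac12+c)d\le k\le d$. The factor $\frac12$ cannot be lowered, as the threshold is always at least $d/2$. Parts (ii) and (iii) disprove the natural guess $\max\{d/2,\,k-1+1/k\}$ for its exact value.

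\begin{remark}
We do not determine the exact threshold, nor the order of its excess over $k-1$ when $2k-d=o(k)$, and we give no new upper bound for $k\le d/2$. The constants are not optimized; our proof gives $C=240000$.
\end{remark}

\textbf{Notation.} Implicit constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $d$ and on the Frostman exponent and constant. We put $e(t)=e^{2\pi it}$ and $\widehat\tau(\xi)=\int e(\xi\cdot x)\,d\tau(x)$. A \emph{body} is an origin-symmetric convex body. For a body $\B\subset\R^I$, we write $|\B|$ for its volume, $\B^\circ$ for its polar, and $\B^n$ for the set of $n\times I$ matrices whose rows lie in $\B$. A tuple $X=(x_i)_{i\in I}$ is viewed as a matrix with columns $x_i$, and $\tilde X,\hat X$ have columns $\tilde x_i,\hat x_i$.

Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:conn} we reduce Theorems \ref{thm:main} and \ref{thm:many} to a statement about random projections of the paraboloid. That statement follows from an $L^1$ estimate (Section \ref{sec:L1}) and an $L^2$ estimate (Section \ref{sec:L2}). Section \ref{sec:sharp} contains the constructions.

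\section{Preliminaries}\label{sec:prelim}
\subsection{Frostman measures and convex bodies}
A measure $\mu$ is $s$-Frostman if $\mu(B(x,r))\lesssim r^s$ for all $x,r$. A compact set of dimension greater than $s$ carries such a probability measure \cite{Mat}. Let $\mu$ be one, supported in the unit ball. For $\theta\in S^d$ put
\[
\cE(r,\delta,\theta):=\mu\times\mu\,\{(x,x'):|x-x'|\le r,\ |\theta\cdot(\tilde x-\tilde x')|\le\delta\}.
\]
We use freely that $|\B||\B^\circ|\approx1$, and that $|\B|$ is comparable to the volume of a central section times that of the complementary projection.

\begin{lemma}\label{lem:box}
Let $\D,\B\subset\R^I$ be bodies.
\begin{itemize}
\item[(a)] $\mu^I\{X:X-X_0\in\D^d\}\lesssim|\D|^s$ for every $X_0$.
\item[(b)] If $\D$ has diameter $O(1)$ and $\cE(r,\delta,\theta)\le\gamma r^{s-1}$ for all dyadic $r\le1$, then
\[
\mu^I\times\mu^I\{X-X'\in\D^d,\ |\theta\cdot(\tilde x_i-\tilde x_i')|\lesssim\delta\text{ for all }i\}\lesssim\gamma^{|I|}|\D|^{s-1}.
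\]
\item[(c)] $\int_{\Xi_0+\B^{d+1}}\big|\int a(X)e(\Xi\cdot\tilde X)\,d\mu^I\big|^2d\Xi\lesssim|\B|^{d+1-s}\int|a|^2d\mu^I$ for every $\Xi_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be the length of the section of $\D$ by the $i$th axis, and $\D'$ its projection along that axis, so that $r|\D'|\approx|\D|$. Deleting the $i$th column of a matrix in $\D^d$ leaves a matrix in $(\D')^d$, which determines the deleted column up to $O(r)$. Induction gives (a). It also gives (b), because for every $v$,
\[
\mu\times\mu\{|x-x'-v|\lesssim r,\ |\theta\cdot(\tilde x-\tilde x')|\lesssim\delta\}\lesssim\cE(r,\delta,\theta).
\]
To see this, partition the values of $(x,\theta\cdot\tilde x)$ into $cr\times\dots\times cr\times\delta$ cells and apply Cauchy--Schwarz.

For (c), majorize the indicator of $\Xi_0+\B^{d+1}$ by a function whose Fourier transform is $O(|\B|^{d+1})$ and supported in $(\B^\circ)^{d+1}$. Expand the square, use $2|a(X)a(X')|\le|a(X)|^2+|a(X')|^2$, and apply (a).
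\end{proof}

We refer to the procedure used for (c) as \emph{squaring out}.

\subsection{Projection theorems}
By the Marstrand--Mattila theorem \cite{Mat}, the orthogonal projection of an $s$-Frostman measure to almost every subspace of a given dimension less than $s$ is absolutely continuous. We also need two results on radial projections.

\begin{proposition}\label{prop:radial}
Let $\mu_1,\mu_2$ be $s$-Frostman measures on $\R^n$ with disjoint compact supports.
\begin{itemize}
\item[(i)] \emph{(Orponen \cite[Theorem 1.11]{Orp})} If $s>n-1$, the radial projection of $\mu_2$ from $\mu_1$-a.e.\ point is absolutely continuous.
\item[(ii)] \emph{(Ren \cite[Theorem 1.13]{Ren})} Suppose that $s\le n-1$ and that both measures vanish on hyperplanes. For $\sigma<s$ and $\gamma>0$ there is a set $B$ with $\mu_1\times\mu_2(B)\le\gamma$ such that $\mu_2\{y\in T:(x,y)\notin B\}\le C(\mu_1,\mu_2,\sigma,\gamma)\,r^\sigma$ for all $x\in\operatorname{supp}\mu_1$ and all $r$-tubes $T$ through $x$.
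\end{itemize}
\end{proposition}

Ren's statement also excludes pairs lying in a plate of thickness $r_0$ and mass at least $K^{-1}$, where $K$ is large and $r_0$ is free. By compactness, under our hypothesis no such plate exists once $r_0$ is small.

\section{Connection with projections of the paraboloid}\label{sec:conn}
We first show that the pins span a generic plane. For $s>d-1$ this is the starting point of \cite{PSX}. Iterated radial projections were used in \cite{BOZ} to estimate the dimension of the set of spanned planes.

\begin{proposition}\label{prop:span}
Let $\mu$ be an $s$-Frostman probability measure on $\R^d$ which vanishes on hyperplanes, with $s\notin\mathbb Z$. If $j\le d$ and $s>d+1-j$, then the law of the affine span of $j$ independent samples of $\mu$ is absolutely continuous on the space of $(j-1)$-planes.
\end{proposition}

\begin{proof}
Call a probability measure $\mu'$ on the projective space $\mathbb P^n$ admissible if it vanishes on hyperplanes and, in addition, vanishes on sets of dimension less than $s$ (if $s<n$) or is absolutely continuous (if $s>n$).

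The projection of an admissible $\mu'$ from $\mu'$-a.e.\ point is admissible on $\mathbb P^{n-1}$. Indeed, it vanishes on hyperplanes, and the case $s>n$ is clear. If $s<n$, then for each $s'<s$ the measure $\mu'\times\mu'$ is a countable sum of products of $s'$-Frostman measures with disjoint compact supports in an affine chart. Apply Proposition \ref{prop:radial}(i) if $s>n-1$, and (ii) with $\gamma\to0$ and $\sigma,s'\to s$ otherwise.

Now fix the codimension $D=d+1-j<s$. We prove the assertion for admissible measures on $\mathbb P^{D+j-1}$ by induction on $j$. For $j=1$ it is the definition. For $j>1$, project from the first sample $y$. By induction, for a.e.\ $y$ the conditional law of the span is absolutely continuous among planes through $y$. So it suffices to treat, in an affine chart, the plane $y+W$ with $W$ a uniformly random subspace. This plane is parametrized by $W$ and the projection of $y$ to $W^\perp$. Since $\dim W^\perp=D<s$, the Marstrand--Mattila theorem finishes the proof.
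\end{proof}

For a $(d+1)\times j$ matrix $A$ and $X\in(\R^d)^m$, define
\[
\Phi_A(X):=\big(A^T\tilde X,\ (|x_i-x_l|^2)_{i<l}\big).
\]
Our upper bounds are consequences of the following theorem.

\begin{theorem}\label{thm:generic}
Let $k\le d$, $j=k+1-m$ and $s=k-1+\eps$, where $0<\eps<1$, $m\eps\ge2000$ and $60m\le2k-d$. Let $\mu$ be an $s$-Frostman probability measure on the unit ball of $\R^d$. Then $\nu_A:=(\Phi_A)_\sharp\mu^m$ is absolutely continuous for almost every $A$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:many}]
Take a non-integer $s$ strictly between the threshold and $\dim_H(E)$, and an $s$-Frostman probability measure $\mu$ on $E$, which we rescale into the unit ball. Restrict $\mu$ to an affine subspace of positive measure and least dimension, and normalize. This subspace has dimension at least $k$, and lowering $d$ preserves the hypotheses. So we may assume that $\mu$ vanishes on hyperplanes.

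Let $(P_m)$ be the statement that for $\mu^{k+1-m}$-a.e.\ $y$, the image of $\mu^m$ on $T_{k,y}(E)$ is absolutely continuous. By \eqref{eq:lift}, this holds at $y$ if $\nu_A$ is absolutely continuous for $A=(\hat y_1,\dots,\hat y_j)$. For $A$ of rank $j$, that property depends only on the range of $A$. By Proposition \ref{prop:span}, the range has an absolutely continuous law when $s>d-k+m$. Hence if $s>k$, the Marstrand--Mattila theorem in $\R^{d+1}$ gives $(P_1)$. If $s<k$ in Theorem \ref{thm:many}, then Theorem \ref{thm:generic} gives $(P_m)$.

For $m<k$, $(P_m)$ implies $(P_{m+1})$. Indeed, by taking a marginal, the distances from one random point to $k-m$ typical pins have an absolutely continuous law. Conditionally on this point and these pins, so do the remaining edges, and Fubini's theorem applies.

This proves Theorem \ref{thm:many}. It also gives $(P_k)$, and so Theorem \ref{thm:main} with $C=240000$: if $s<k$, take $m=\lfloor(2k-d)/60\rfloor\ge(2k-d)/120$.
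\end{proof}

\section{Proof of Theorem \ref{thm:generic}: the $L^1$ estimate}\label{sec:L1}
The hypotheses imply
\begin{equation}\label{eq:room}
2000<m\le j\le d+1-m,\qquad 2s-d-1\ge59m,\qquad s-m>d-k.
\end{equation}
Let $A$ have independent standard Gaussian entries. Write $X=(x_1,Y)$ with $Y=(x_2,\dots,x_m)$. For a complex measure $f$ put $\nu_A^f=(\Phi_A)_\sharp(f\times\mu^{m-1})$. The frequency variables are a $j\times m$ matrix $h$ and a symmetric $m\times m$ matrix $\Omega$ with zero diagonal, and
\[
\widehat{\nu_A^f}(h,\Omega)=G(Ah,\Omega),\qquad G(\Xi,\Omega):=\int e\Big(\Xi\cdot\tilde X+\sum_{i<l}\Omega_{il}|x_i-x_l|^2\Big)df(x_1)\,d\mu^{m-1}(Y).
\]

Use a smooth partition of unity in $(h,\Omega)$. Apart from one compactly supported piece, it consists of $O(1)$ multipliers $\Psi$ for each large dyadic $R$. Each is supported in $|(h,\Omega)|\approx R$, has a kernel of $L^1$ norm $O(\log R)$, and is of one of two types:
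\begin{itemize}
\item type 0: $|h|\lesssim R^{0.99}$ on the support;
\item type 1: $|h_i|\approx|h|\gtrsim R^{0.99}$ on the support, for some column $i$. By symmetry we take $i=1$.
\end{itemize}
For each $\Psi$ we will find $f$, independent of $A$, such that for some fixed $c>0$,
\begin{align}
\mathbb E\,\|\Psi(D)(\nu_A-\nu_A^f)\|_{L^1}&\lesssim R^{-c},\label{eq:L1}\\
\mathbb E\,\|\Psi(D)\nu_A^f\|_{L^2}^2&\lesssim R^{-1}.\label{eq:L2}
\end{align}
Summing over $\Psi$ shows that $\nu_A\in L^1+L^2$ almost surely, which proves Theorem \ref{thm:generic}.

For type 0 we take $f=\mu$. For type 1 we delete some wave packets from $\mu$, in the spirit of the good/bad decomposition of Guth, Iosevich, Ou and Wang \cite{GIOW}. Put
\[
\delta=R^{-1/4},\qquad N=R^{60/m}\le R^{0.03},
\]
and fix a small $\eta=\eta(d)>0$. We write $\lessapprox$ for inequalities up to a factor $R^{O(\eta)}$. Errors that are $O(R^{-n})$ for every $n$ are called negligible and are omitted.

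\subsection{Directions of concentration}
Let $\tilde\mu$ be the image of $\mu$ under $x\mapsto\tilde x$. For $t\le r\le1$, let $T_\theta$ be the $r^{-1}$-neighbourhood of the segment $[-t^{-1},t^{-1}]\theta$. A majorant with Fourier support in $T_\theta$ gives
\begin{equation}\label{eq:tube}
\cE(r,t,\theta)\lesssim r^dt\int_{T_\theta}|\widehat{\tilde\mu}|^2.
\end{equation}
Also $\int_{|\zeta|\le\ell}|\widehat{\tilde\mu}|^2\lesssim\ell^{d+1-s}$ by Lemma \ref{lem:box}(c). The first lemma is a local form of Falconer's exceptional set argument \cite{Fal}.

\begin{lemma}\label{lem:T1}
With $\theta_x=\hat x/|\hat x|$, we have $\int\cE(r,t,\theta_x)\,d\mu(x)\lesssim r^{s-1}t$ for $t\le r\le1$.
\end{lemma}

\begin{proof}
We have $\mu\{x:\zeta\in T_{\theta_x}\}\lesssim(1+r|\zeta|)^{-s}$. Since $2s>d+1$, \eqref{eq:tube} bounds the integral by $r^dt\sum_{\ell}\ell^{d+1-s}(r\ell)^{-s}\lesssim r^{s-1}t$, the sum being over dyadic $\ell\ge1/r$.
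\end{proof}

Call $\theta\in S^d$ \emph{good} if $\cE(r,\delta,\theta)\le\delta^{\eps/4}r^{s-1}$ for all dyadic $r\le1$, and \emph{bad} otherwise. The next lemma uses the curvature of the paraboloid.

\begin{lemma}\label{lem:T2}
The bad directions can be covered by caps $B(\theta_i,\rho_i)$ with $\delta\le\rho_i\le1$ and $\sum_i\rho_i^{d-k}\lesssim\delta^{\eps/3}$.
\end{lemma}

\begin{proof}
Since $\cE\lesssim r^s$, only $r\ge\delta$ can make a direction bad. Fix such an $r$ and put
\[
W(\zeta):=r^{d+1}\int|\widehat{\tilde\mu}(\zeta')|^2e^{-\pi r^2|\zeta-\zeta'|^2}d\zeta'=\iint e(\zeta\cdot(\tilde x-\tilde x'))\,e^{-\pi|\tilde x-\tilde x'|^2/r^2}d\mu\,d\mu.
\]
The region $|\zeta|\lesssim1/r$ contributes $O(\delta r^{s-1})$ to \eqref{eq:tube}. So if $\theta$ is bad at scale $r$, there is a dyadic $\ell\in[1/r,1/\delta]$ with
\begin{equation}\label{eq:badcap}
\int_\ell^{2\ell}W(t\theta')\,dt\gtrsim\Lambda:=\frac{\delta^{\eps/4-1}r^{s-1}}{\log R}\qquad\text{whenever }|\theta'-\theta|\le\rho:=\frac1{r\ell}.
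\end{equation}
On the other hand, by polar coordinates and a band-limited majorant,
\begin{align*}
\int_{S^d}\Big(\int_\ell^{2\ell}W(t\theta)dt\Big)^2d\theta
&\lesssim\ell^{1-d}\int_{1/2}^2\int_{|\zeta|\le2\ell}W(\zeta)W(u\zeta)\,d\zeta\,du\\
&\lesssim\ell^2\int_{1/2}^2\int\mathbf 1\big[|\tilde x-\tilde x'-u(\tilde y-\tilde y')|\le\ell^{-1}\big]e^{-\pi|v|^2/r^2}d\mu^4\,du,
\end{align*}
where $v=y-y'$. The first $d$ coordinates of the constraint give $x'=x-uv+O(1/\ell)$. The last one then gives
\[
u|v|^2=2x\cdot v-|y|^2+|y'|^2+O(1/\ell).
\]
Thus, given $x,y,y'$, the number $u$ lies in an interval of length $O(\ell^{-1}|v|^{-2})$, and given also $u$, the point $x'$ lies in a set of measure $O(\ell^{-s})$. As $s>2$, the integral is $O(\ell^{1-s}r^{s-2})$.

If $n$ directions are $\rho$-separated and satisfy \eqref{eq:badcap}, it follows that $n\rho^d\Lambda^2\lesssim\ell^{1-s}r^{s-2}$. Hence
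\[
n\rho^{d-k}\lesssim r^{k-s}\ell^{2-\eps}\delta^{2-\eps/2}\log^2R\le\delta^{\eps/2}\log^2R.
\]
Sum over the $O(\log^2R)$ pairs $(r,\ell)$.
\end{proof}

\subsection{Construction of $f$}
Tile $\R^d$ by cubes $q$ of side $R^{-1/2}$ with centres $x_q$. Let $\mu_q=\mu|_q$, and let $\phi_q$ be a bump function equal to $1$ on $2q$ and supported in $3q$. Integration by parts gives the following fact, valid in any dimension.

\textbf{(NS)} If $\varphi$ is a quadratic polynomial with Hessian $O(R^{1.1})$, then up to a negligible Schwartz tail, the frequencies of $\phi_q\,e(\varphi)$ lie within $R^{0.61}$ of $\nabla\varphi(x_q)$.

Let $\pi_q\zeta$ be the gradient of $x\mapsto\zeta\cdot\tilde x$ at $x_q$. The linear map $\pi_q:\R^{d+1}\to\R^d$ has kernel $\R\hat x_q$ and a bounded right inverse. It sends the $i$th cap of Lemma \ref{lem:T2} into a double cone $\Gamma_i$ of aperture $O(\alpha_i)$ about $\pi_q\theta_i$, where
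\[
\alpha_i:=\min\{1,\rho_i/|\pi_q\theta_i|\}\gtrsim\delta.
\]
(If $\alpha_i\approx1$, the cone may be all of $\R^d$.) For each dyadic $\alpha\le1$, take an even, smooth, homogeneous partition of unity at angular scale $\alpha$. Let $g_\alpha$ be the sum of those members whose support comes within angle $\alpha$ of some $\Gamma_i$ with $\alpha/2<\alpha_i\le\alpha$. Let $\psi$ be a standard radial cutoff, supported in $R^{0.9}\le|\xi|\le2R^2$ and equal to $1$ on $2R^{0.9}\le|\xi|\le R^2$. Define
\[
\chi_q:=\psi\prod_\alpha(1-g_\alpha),\qquad f_q:=\phi_q\cdot\chi_q(D)\mu_q,\qquad F_q(\zeta):=\int e(\zeta\cdot\tilde x)f_q(x)\,dx.
\]
Finally let $f=\sum_qf_q$, the sum being over those $q$ that contain a point $x\in\operatorname{supp}\mu$ with
\begin{equation}\label{eq:kept}
\cE(r,N^{-1},\theta_x)\le R^\eta N^{-1}r^{s-1}\quad\text{for all dyadic }r\le1.
\end{equation}
This condition is automatic for $r<1/N$. So by Lemma \ref{lem:T1}, the omitted cubes have total mass $O(R^{-\eta}\log R)$.

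\begin{lemma}\label{lem:f}
\begin{itemize}
\item[(a)] If $\chi_q$ is replaced by its restriction to a ball of radius $b$, the resulting function $f_q'$ satisfies $\|f_q'\|_2^2\lesssim b^{d-s}\mu(q)$.
\item[(b)] $\int_B|F_q|^2\lesssim b^{d+1-s}\mu(q)$ for each ball $B\subset B(0,R^{1.1})$ of radius $b\ge R^{0.9}$.
\item[(c)] For $|\zeta|\le R^{1.1}$, $F_q(\zeta)$ is negligible unless $|\zeta|\gtrsim R^{0.9}$ and $\zeta/|\zeta|$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Plancherel's theorem and squaring out, as $0\le\chi_q\le1$. For (b), fix the last coordinate of $\zeta$. By (NS) we may restrict $\chi_q$ to a ball of radius $2b$; then use Plancherel's theorem and (a), and integrate in the last coordinate. Part (c) follows from (NS), since the support of $\chi_q$ is at distance at least $R^{0.9}$ from the origin and $\gtrsim R^{0.9}\delta=R^{0.65}$ from each $\Gamma_i$.
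\end{proof}

\begin{proof}[Proof of \eqref{eq:L1}]
The omitted cubes contribute $O(R^{-\eta}\log^2R)$, and the event $\|A\|>R^{0.01}$ is negligible. For the remaining cubes use the identity
\[
\psi-\chi_q=\psi\sum_\alpha g_\alpha\prod_{\alpha'>\alpha}(1-g_{\alpha'}).
\]
It splits $\mu_q-f_q$ into a low-frequency piece, a high-frequency piece, and $O(1)$ pieces for each $i$. The symbols of the last pieces are adapted to cones of aperture $O(\alpha_i)$ about $\pm\pi_q\theta_i$. Every piece has total variation $O(\mu(q)\log R)$.

Fix $A$ and $Y$, and push a piece forward by $x\mapsto\Phi_A(x,Y)$. Up to a unimodular factor, the Fourier transform at $(h,\Omega)$ is the integral of the piece against $e(\zeta\cdot\tilde x)$, where
\[
\zeta=Ah_1+\sum_{l\ge2}\Omega_{1l}\hat x_l.
\]
By (NS), the piece has negligible $L^1$ norm after applying $\Psi(D)$, unless $\pi_q\zeta$ is within $R^{0.61}$ of the support of its symbol for some $(h,\Omega)\in\operatorname{supp}\Psi$. We bound the probability of this event, with $q$ chosen with probability $\mu(q)$ and $Y$ according to $\mu^{m-1}$. Let $H$ be the span of $\hat x_q,\hat x_2,\dots,\hat x_m$. Given $H$, the projection of $A$ to $H^\perp$ is a Gaussian matrix with $j$ columns and at least $d+1-m=j+d-k$ rows.

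For the high-frequency piece the event is empty. For the low-frequency piece it forces $\operatorname{dist}(Ah_1,H)\lesssim R^{0.9}\lesssim R^{-0.09}|h_1|$. The projected matrix then has a singular value $O(R^{-0.09})$, which has probability $O(R^{-0.09})$.

For a piece attached to $i$, the event forces $\operatorname{dist}(\pi_q\theta_i,\R\pi_q\zeta)\lesssim\alpha_i|\pi_q\theta_i|\le\rho_i$, and therefore
\[
\operatorname{dist}(\theta_i,H+\operatorname{range}A)\lesssim\rho_i.
\]
Given $H$ with $\operatorname{dist}(\theta_i,H)=\ell\ge\rho_i$, this has probability $O((\rho_i/\ell)^{d-k})$. Moreover, for $\delta\le\ell\le\frac12$, the event $\operatorname{dist}(\theta_i,H)\le\ell$ has probability $O(\ell^{s-m})$. Indeed, one of the $m$ vectors spanning $H$ must then lie within $O(\ell)$ of the span of $\theta_i$ and the others, hence in a union of $O(\ell^{-m})$ balls of radius $\ell$. Since $s-m>d-k$, summing over dyadic $\ell$ gives probability $O(\rho_i^{d-k})$. Lemma \ref{lem:T2} now yields \eqref{eq:L1}.
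\end{proof}

\section{Proof of Theorem \ref{thm:generic}: the $L^2$ estimate}\label{sec:L2}
We first show that for a given $h$ only a small set of matrices $\Omega$ matters. This brings the left side of \eqref{eq:L2} down to $R^{O(1)}$ with an absolute exponent. We then gain $R^{-\eps/16}$ from each of $m-2$ vertices.

\subsection{Reduction to parallelepipeds}
Apply Gram--Schmidt to the columns of $h$, at each step choosing the column farthest from the span of the earlier ones. For type 1 we start with $h_1$, and for type 0 the vertices are interchangeable. After relabelling,
\[
h_l=\sum_{a\le l}U_{la}\beta_ao_a,
\]
where the $o_a$ are orthonormal, $\beta_1\gtrsim\beta_2\ge\dots\ge\beta_m$, and $U$ is lower triangular with unit diagonal and bounded entries. The Jacobian of the QR decomposition gives
\[
dh=c\prod_a\beta_a^{(j-a)+(m-a)}\,d\beta\,dU\,do=c\prod_a\beta_a^{k+1-2a}\,d\beta\,dU\,do.
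\]
Choose dyadic numbers $b_1\ge\dots\ge b_m\ge1$ with $b_a\approx R^\eta\max\{\beta_a,1\}$; there are $O(\log^mR)$ possibilities. Put
\[
D_b:=\operatorname{diag}(b_a),\qquad K:=D_b^{-1}U^{-1},\qquad\B:=K^{-1}[-1,1]^m.
\]
We have $Ah=(\zeta_1,\dots,\zeta_m)U^T$, where the $\zeta_a=\beta_aAo_a$ are independent Gaussian vectors. As $G$ is the Fourier transform in $\Xi$ of a measure with bounded support, $|G|^2$ is dominated by its convolution with a fixed rapidly decaying weight. Hence
\[
\mathbb E|G(Ah,\Omega)|^2\lessapprox|\B|^{-s}\I,\qquad\I:=|\B|^{s-d-1}\int_{\B^{d+1}}|G(\Xi,\Omega)|^2d\Xi.
\]
From now on we fix $b_1,\dots,b_m$ and all columns of $U$ except the first, which we write as $(1,\lambda)$ with $\lambda=(\lambda_2,\dots,\lambda_m)$. Since $k+2-s\le3$, the estimate \eqref{eq:L2} will follow, for small $\eta$, from
\begin{equation}\label{eq:goal}
\prod_ab_a^{3-2a}\int_{|\lambda|\lesssim1}\int\I(\lambda,\Omega)\,d\Omega\,d\lambda\lessapprox R^{-10}.
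\end{equation}
Here $|\Omega|\approx R$ and $b_1\lesssim R^{0.99+\eta}$ for type 0, while $|\Omega|\lesssim R$ and $R^{0.99}\le b_1\lesssim R^{1+\eta}$ for type 1.

\subsection{Decay in $\Omega$}
For $1\in I\subset\{1,\dots,m\}$, let $G^I$ be defined like $G$, using only the vertices in $I$. Let $\B_I$ be the projection of $\B$ to $\R^I$.

\begin{lemma}\label{lem:planch}
If $|\Omega|\lesssim R$ and $\B'$ is a body with $\B_I\subset\B'\subset B(0,R^{1.05})$, then
\[
\int_{(\B')^{d+1}}|G^I(\Xi,\Omega)|^2d\Xi\lesssim|\B'|^{d+1-s}.
\]
\end{lemma}

\begin{proof}
For type 0 this is Lemma \ref{lem:box}(c). For type 1, let $b\ge b_1$ be the length of the projection of $\B'$ to the first axis. The gradient of the phase in $x_1$ at $x_q$ is within $O(b)$ of $2\sum_l\Omega_{1l}(x_q-x_l)$. By (NS) and Lemma \ref{lem:f}(a), we may replace $f_q$ by a function $f_{q,Y}$ which is supported in $3q$, is independent of $\Xi$, and satisfies $\|f_{q,Y}\|_2^2\lesssim b^{d-s}\mu(q)$.

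Now square out. The condition $X-X'\in((\B')^\circ)^d$ confines $x_1'$ to a ball of radius $O(1/b)$. It also implies $Y-Y'\in\D^d$, where $\D$ is the projection of $(\B')^\circ$ along the first axis and $|\D|\approx b/|\B'|$. So the integral is
\begin{equation}\label{eq:sq}
\lesssim|\B'|^{d+1}b^{-s}\sum_q\mu(q)\,\mathbb P\{Y-Y'\in\D^d\},
\end{equation}
where all points of $Y,Y'$ are independent with law $\mu$. Apply Lemma \ref{lem:box}(a).
\end{proof}

For a matrix $T$ with singular values $\sigma_i$, put $[T]:=\prod_i\max\{1,\sigma_i\}$. This is comparable to the largest absolute value of a minor of $T$, the empty minor included. Hence $[T+T']\lesssim[T][T']$. We write $T_J$ for the submatrix of columns in $J$.

For $J\subset\{2,\dots,m\}$, let $V_J=K\R^J$ and let $P_J$ be the orthogonal projection to $V_J^\perp$. These do not depend on $\lambda$, because only the first column of $K$ does. Define
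\[
M_J:=[P_JK\Omega_J],\qquad M(\lambda,\Omega):=\max_{J\subset\{2,\dots,m\}}M_J.
\]

\begin{lemma}\label{lem:decay}
If $|\Omega|\lesssim R$, then $\I(\lambda,\Omega)\lesssim M(\lambda,\Omega)^{d+1-2s}$.
\end{lemma}

\begin{proof}
Fix $J$ and let $I$ be its complement. The norm on $\R^I$ with unit ball $\B_I$ is comparable to $v\mapsto|P_JKv|$. So by the singular value decomposition, the bodies
\[
\B':=\B_I+\Omega_{IJ}[-2,2]^J,\qquad\D:=\{v\in[-2,2]^J:\Omega_{IJ}v\in\B_I\}
\]
have volumes $|\B'|\approx M_J|\B_I|$ and $|\D|\approx M_J^{-1}$.

By \eqref{eq:lift}, $G=\int e(\Xi_J\cdot\tilde X_J)\,a(X_J)\,d\mu^J$, where $a$ does not depend on $\Xi_J$ and
\[
|a(X_J)|=|G^I(\Xi_I+\hat X_J\Omega_{JI},\Omega)|.
\]
For fixed $\Xi_I$, each row of $\Xi_J$ lies in a translate of $2(\B\cap\R^J)$, a body of volume $\approx|\B|/|\B_I|$. Lemma \ref{lem:box}(c) gives
\[
\int_{\B^{d+1}}|G|^2\lesssim\Big(\frac{|\B|}{|\B_I|}\Big)^{d+1-s}\int\Big(\int_{\B_I^{d+1}+\hat X_J\Omega_{JI}}|G^I|^2\Big)d\mu^J(X_J).
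\]
All the inner domains lie in $(\B')^{d+1}$. If those of $X_J$ and $X_J'$ meet, then $X_J-X_J'\in\D^d$. By Lemma \ref{lem:box}(a), each point is therefore covered for a set of $X_J$ of measure $O(M_J^{-s})$. Lemma \ref{lem:planch} bounds the double integral by $M_J^{-s}(M_J|\B_I|)^{d+1-s}$, as required.
\end{proof}

\subsection{Counting the remaining matrices}
Split $\{2,\dots,m\}$ into consecutive intervals $L_1,\dots,L_t$, where $q_i=\min L_i$ and $|L_i|=\lceil q_i/4\rceil$, except that $L_t$ may be shorter. Thus $q_{i+1}\ge\frac54q_i$. Put
\[
\Pi:=\prod_{i\le t}b_{q_i}^{|L_i|(|L_i|-1)}.
\]
For $M\ge1$, let $\mathcal T_M$ be the set of tuples $c=(c_2,\dots,c_m)$ of vectors in $\R^m$ such that $|c_l|\le M$ for all $l$ and $[P_Jc_J]\le M$ for all $J$. This set does not depend on $\lambda$.

\begin{lemma}\label{lem:count}
The set $\mathcal T_M$ can be covered by $O(M^{22m}\Pi)$ unit balls.
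\end{lemma}

\begin{proof}
We begin with the following fact.

$(*)$ The $p\times p'$ matrices with $[T]\lesssim M$ can be covered by $O(M^{p+p'})$ unit balls.

Indeed, rank one matrices of norm $\approx\sigma\ge1$ need $O(\sigma^{p+p'-1})$ balls. Apply this to each term of the singular value decomposition, and sum over the dyadic sizes of the singular values.

Put $S_i=L_1\cup\dots\cup L_i$, $S_{t+1}=\{1,\dots,m\}$ and $V_{S_{t+1}}=\R^m$. Then $\sum_{i\le t}|S_i|\le6m$. For each $i\le t$, record up to $O(1)$ the projection of $c_{S_i}$ to $V_{S_{i+1}}\ominus V_{S_i}$, and the projection of $c_{L_i}$ to $V_{S_i}\ominus V_{L_i}$. Both matrices satisfy $[\,\cdot\,]\le M$, and for them $p+p'$ equals $|S_{i+1}|$ and $|S_i|$ respectively. By $(*)$ there are $O(M^{13m})$ records. For $l\in L_i$, the record determines $P_{L_i}c_l$ up to $O(1)$.

Fix a record and some $c^0\in\mathcal T_M$ having it. Let $L=L_i$ and $b=b_{q_i}$. Every $c\in\mathcal T_M$ with this record satisfies
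\[
c_L=c_L^0+KT+O(1)
\]
for an $L\times L$ matrix $T$. Since $U$ is lower triangular, $|Kv|\gtrsim|v|/b$ for $v\in\R^L$. Hence $|P_JKv|\gtrsim|v_{L\setminus J}|/b$ for $J\subset L$, and so
\[
[b^{-1}T_{L\setminus J,J}]\lesssim[P_JKT_J]\lesssim[P_Jc_J][P_Jc^0_J]\le M^2.
\]
By $(*)$, the entrywise integer part of $b^{-1}T_{L\setminus J,J}$ takes $O(M^{2|L|})$ values. Each off-diagonal entry of $T$ occurs in this submatrix for a quarter of all $J\subset L$. Shearer's inequality \cite{CGFS} states that if each coordinate is retained by at least a proportion $\gamma$ of a family of coordinate projections, and each projection of a set has at most $n$ elements, then the set has at most $n^{1/\gamma}$ elements. So the integer parts of the off-diagonal entries of $b^{-1}T$ jointly take $O(M^{8|L|})$ values.

Up to $O(1)$, there are thus $O(M^{8|L|}b^{|L|(|L|-1)})$ choices for the off-diagonal part of $T$. Given it, each $c_l$ with $l\in L$ lies within $O(1)$ of a line and has norm at most $M$, which leaves $O(M)$ choices. Multiplying over the blocks gives $O(M^{13m+8m+m}\Pi)$.
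\end{proof}

We now convert this into a volume bound. Put $\kappa=\kappa(\lambda):=1/|Ke_1|$, so that $1\lesssim\kappa\le b_1$ and $\kappa e_1\in\B$.

Suppose that $M(\lambda,\Omega)\le M$. Let $\Omega^\sharp$ be obtained by filling in the diagonal of $\Omega$ so that $c_l:=K\Omega^\sharp e_l$ is orthogonal to $Ke_l$ for every $l$. Then $(c_2,\dots,c_m)\in\mathcal T_M$. Moreover
\[
|c_1|\lesssim\kappa M.
\]
To see this, put $w=\kappa K^TKe_1$, so that $|w|\lesssim1$ and $w_1=1/\kappa$. The entries $(\Omega^\sharp w)_l=\kappa\,c_l\cdot Ke_1$ are $0$ for $l=1$ and $O(M)$ otherwise. Hence $\sum_lw_lc_l=K\Omega^\sharp w=O(M)$, which gives the claim.

Let $\mathcal S(M,\kappa_0)$ be the set of symmetric matrices $\Sigma$ for which $D_b^{-1}\Sigma U^T=K(U\Sigma U^T)$ is within $O(1)$ of some $(c_1,c)$ with $|c_1|\lesssim\kappa_0M$ and $c\in\mathcal T_M$. Knowing $D_b^{-1}\Sigma U^T$ up to $O(1)$ determines $\Sigma_{aa'}=\Sigma_{a'a}$ up to $O(\min\{b_a,b_{a'}\})$. So by Lemma \ref{lem:count},
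\begin{equation}\label{eq:volS}
|\mathcal S(M,\kappa_0)|\lesssim\kappa_0^mM^{23m}\,\Pi\prod_ab_a^a.
\end{equation}
Adding to $\Omega^\sharp$ a diagonal matrix with entries in $[0,1]$ changes $K\Omega^\sharp$ by $O(1)$, and $\Sigma\mapsto U\Sigma U^T$ preserves volume. Thus if $\kappa\le\kappa_0$ and $F\ge0$ depends only on off-diagonal entries,
\begin{equation}\label{eq:change}
\int_{M(\lambda,\Omega)\le M}F(\Omega)\,d\Omega\le\int_{\mathcal S(M,\kappa_0)}F(U\Sigma U^T)\,d\Sigma.
\end{equation}
Finally, $U^{-1}e_1=(1,-(U')^{-1}\lambda)$, where $U'$ is the lower right block of $U$. So the set of $\lambda$ with $\kappa\approx\kappa_0$ has measure $O(\kappa_0^{1-m}b_2\cdots b_m)$. Summing over dyadic $\kappa_0\lesssim b_1$ gives
\begin{equation}\label{eq:vol}
|\{(\lambda,\Omega):M(\lambda,\Omega)\le M\}|\lesssim M^{23m}\mathcal V,\qquad\mathcal V:=\Pi\prod_ab_a^{a+1}.
\end{equation}

\subsection{Two averaging estimates}
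In this subsection $\Psi$ is of type 1. Let $\D\subset\R^{\{2,\dots,m\}}$ be the projection of $\B^\circ$ along the first axis, which is also the polar of $\B\cap e_1^\perp$. It has diameter $O(1)$ and volume $\approx b_1/|\B|$. Let $\Omega(u)$ be obtained from $\Omega$ by adding $u_l$ to the entries $(1,l)$ and $(l,1)$, for $2\le l\le m$.

\begin{lemma}\label{lem:avg1}
If $\kappa\ge N$ and $|\Omega|\lesssim R$, then $\displaystyle\avg_{u\in[-N,N]^{m-1}}\I(\lambda,\Omega(u))\lessapprox|\B|\,N^{1-m}$.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma \ref{lem:planch} with $\B'=\B$. As $N\le b_1$, the same functions $f_{q,Y}$ serve for all $u$. Squaring out in $u$ as well imposes the further conditions
\[
\big||x_1-x_l|^2-|x_1'-x_l'|^2\big|\le N^{-1},\qquad2\le l\le m.
\]
Since $\kappa e_1\in\B$, we also have $|x_1-x_1'|\lesssim N^{-1}$. For $x_1\in3q$ it follows that $|\theta_x\cdot(\tilde x_l-\tilde x_l')|\lesssim N^{-1}$, where $x\in q$ is the point in \eqref{eq:kept}. By Lemma \ref{lem:box}(b), the probability in \eqref{eq:sq} improves from $|\D|^s$ to $(R^\eta/N)^{m-1}|\D|^{s-1}$.
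\end{proof}

\begin{lemma}\label{lem:avg2}
Let $Q$ be a cube of side $R^{-1/2}$ with centre $\lambda^0=O(1)$, and let $\Sigma$ be symmetric with $|\Sigma_{1a}|\le R^{0.04}b_a$ for all $a$. Then, ignoring the diagonal of $U\Sigma U^T$,
\[
\avg_{\lambda\in Q}\I(\lambda,U\Sigma U^T)\lessapprox|\B|\,\delta^{(m-2)\eps/4}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the phase.} Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form on $\R^{d+2}$ with $\langle(\tilde x,1),(\tilde y,1)\rangle=|x-y|^2$. Put $(z_a,w_a)=\sum_lU_{la}(\tilde x_l,1)$, and write $\Xi=(\zeta_1,\dots,\zeta_m)U^T$ with $|\zeta_a|_\infty\le b_a$. The phase of $G$ is
\[
\sum_a\zeta_a\cdot z_a+\frac12\sum_{a,a'}\Sigma_{aa'}\langle(z_a,w_a),(z_{a'},w_{a'})\rangle.
\]
Only $z_1=\tilde x_1+\sum_l\lambda_l\tilde x_l$ and $w_1=1+\sum_l\lambda_l$ involve $x_1$ or $\lambda$. By \eqref{eq:lift}, up to a function of $Y$ alone, the phase equals
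\[
\zeta_1\cdot z_1+\varphi_\lambda(z_1)+\sigma(Y)\cdot z_1+p(Y)w_1+\sum_{a\ge2}\zeta_a\cdot z_a,
\]
where $\varphi_\lambda(z)=\frac12\Sigma_{11}\langle(z,w_1),(z,w_1)\rangle$ and
\[
\sigma(Y)=\sum_{l\ge2}\gamma_l\hat x_l,\qquad p(Y)=\sum_{l\ge2}\gamma_l|x_l|^2,\qquad\gamma:=\sum_{a\ge2}\Sigma_{1a}Ue_a\in R^{0.04}(\B\cap e_1^\perp).
\]
Note that $\nabla\varphi_\lambda(z_1)=\Sigma_{11}(\hat x_1+\sum_l\lambda_l\hat x_l)$.

\textbf{Step 2: removing $\varphi_\lambda$.} Pushing forward by $z_1$, we can write $G=\widehat{e(\varphi_\lambda)\tau}(\zeta_1)$, where the complex measure $\tau$ on $\R^{d+1}$ depends on $\lambda,\zeta_2,\dots,\zeta_m$. Tile $\R^{d+1}$ by cubes $v$ of side $R^{-1/2}$. Let $\tau_v$ be the part of $\tau$ coming from the pairs $(q,Y)$ with $\tilde x_q+\sum_l\lambda_l^0\tilde x_l\in v$. It is supported in a bounded dilate of $v$, so these pieces have bounded overlap after smoothing at scale $1/b_1$.

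On the support of $\tau_v$ we have $\nabla\varphi_\lambda=\zeta_v+O(R^{0.6})$, where $\zeta_v$ is the gradient of $\varphi_{\lambda^0}$ at the centre of $v$. Multiplication by $e(\varphi_\lambda)$ times a cutoff to the dilate of $v$ is bounded on $L^2$, and by (NS) it shifts frequencies by $\zeta_v+O(R^{0.61})$. Therefore, with $b=R^\eta b_1$,
\[
\int_{|\zeta_1|_\infty\le b_1}|G|^2d\zeta_1\lesssim\sum_v\int_{B(\zeta_v,b)}|\widehat{\tau_v}(\zeta)|^2d\zeta.
\]

\textbf{Step 3: squaring out.} We have
\[
\widehat{\tau_v}(\zeta)=\int a_v(\zeta,Y)\,e\Big(\sum_{l\ge2}\lambda_l\big[(\zeta+\sigma(Y))\cdot\tilde x_l+p(Y)\big]+\sum_{a\ge2}\zeta_a\cdot z_a\Big)d\mu^{m-1}(Y).
\]
Here $a_v$ is independent of $\lambda,\zeta_2,\dots,\zeta_m$, and $|a_v|\le\sum_q|F_q(\zeta+\sigma(Y))|$, the sum being over the $O(1)$ cubes $q$ for which $(q,Y)$ is assigned to $v$.

Square out in $\zeta_2,\dots,\zeta_m$ and in $\lambda\in Q$. The former variables impose $\tilde Y-\tilde Y'\in\D^{d+1}$, which implies $|\sigma(Y)-\sigma(Y')|+|p(Y)-p(Y')|\lesssim R^{0.04}$. The latter then impose $|(\zeta+\sigma(Y))\cdot(\tilde x_l-\tilde x_l')|\lesssim R^{1/2}$. Renaming $\zeta+\sigma(Y)$ as $\zeta$ and summing over $v$, we obtain
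\begin{equation}\label{eq:step3}
\avg_{\lambda\in Q}\int_{\B^{d+1}}|G|^2\lesssim|\D|^{-d-1}\sum_q\int|F_q(\zeta)|^2\,\mathcal P_q(\zeta)\,d\zeta.
\end{equation}
Here, with $\omega_l=\Sigma_{11}\lambda^0_l+\gamma_l$, the quantity $\mathcal P_q(\zeta)$ is the probability that
\[
Y-Y'\in\D^d,\qquad|\zeta\cdot(\tilde x_l-\tilde x_l')|\lesssim R^{1/2}\quad(l\ge2),\qquad\Big|\zeta-\Sigma_{11}\hat x_q-\sum_{l\ge2}\omega_l\hat x_l\Big|\lesssim b.
\]

\textbf{Step 4: the gain.} Let $b^*=\max\{b,|\omega|\}$. The function $\mathcal P_q$ is supported in a ball of radius $O(b^*)$ inside $B(0,R^{1.1})$. By Lemma \ref{lem:f}(c) we may assume that $|\zeta|\gtrsim R^{0.9}$ and that $\theta=\zeta/|\zeta|$ is good. The second condition then gives $|\theta\cdot(\tilde x_l-\tilde x_l')|\le\delta$.

Choose $l$ with $|\omega_l|$ maximal, and let $r$ be the length of the section of $\D$ by the $l$th axis. Integrating in $x_l'$ gives $O(r^s)$ by the first condition. Integrating next in $x_l$ gives $O((b/b^*)^s)$ by the third. For the remaining $m-2$ pairs, apply Lemma \ref{lem:box}(b) to the projection of $\D$ along the $l$th axis. Altogether
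\[
\mathcal P_q(\zeta)\lesssim(b/b^*)^s\,\delta^{(m-2)\eps/4}\,|\D|^{s-1}.
\]
By Lemma \ref{lem:f}(b) and $d+1-s\le s$, the right side of \eqref{eq:step3} is
\[
\lesssim b^{d+1-s}|\D|^{s-d-2}\delta^{(m-2)\eps/4}\lessapprox|\B|^{d+2-s}\delta^{(m-2)\eps/4}.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{eq:goal}}
Put $M_0=R^{1/m}$. We split the integral of $\I$ into three regions.

\textbf{Case $M(\lambda,\Omega)>M_0$.} By Lemma \ref{lem:decay}, \eqref{eq:room} and \eqref{eq:vol}, the contribution is
\[
\lesssim\sum_{M\ge M_0\text{ dyadic}}M^{23m-59m}\mathcal V\lesssim R^{-36}\mathcal V.
\]
For type 0 this is the only case, since then $\max_{l\ge2}M_{\{l\}}\gtrsim|\Omega|/b_1\gtrsim R^{0.01-\eta}$.

\textbf{Case $M(\lambda,\Omega)\le M_0$ and $\kappa\ge N$.} For $u\in[-N,N]^{m-1}$, passing from $\Omega$ to $\Omega(u)$ changes $K\Omega e_l$, $l\ge2$, by $u_lKe_1=O(1)$. So it changes $M$ by a bounded factor. We may therefore replace $\I$ by its average over $u$, after enlarging the region to $M\lesssim M_0$. By Lemma \ref{lem:avg1} and \eqref{eq:vol}, the contribution is
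\[
\lessapprox R^{23}N^{1-m}\mathcal V|\B|\le R^{-36}\mathcal V|\B|.
\]

\textbf{Case $M(\lambda,\Omega)\le M_0$ and $\kappa<N$.} Tile the range of $\lambda$ by cubes $Q$ of side $R^{-1/2}$ and apply \eqref{eq:change}. Every $\Sigma\in\mathcal S(M_0,N)$ satisfies $|D_b^{-1}\Sigma|\lesssim M_0N\le R^{0.031}$. So $D_b^{-1}\Sigma U^T$ changes by $O(1)$ as $\lambda$ varies in $Q$. After enlarging the constant in its definition, we can thus use one set $\mathcal S(M_0,N)$ for all $\lambda\in Q$. Lemma \ref{lem:avg2} applies to each of its elements. By \eqref{eq:volS} and $(m-2)\eps\ge1998$, the contribution is
\[
\lessapprox R^{60+23}R^{-(m-2)\eps/16}\mathcal V|\B|\le R^{-36}\mathcal V|\B|.
\]

Hence the left side of \eqref{eq:goal} is $\lessapprox R^{-36}\,\Pi\prod_ab_a^{5-a}$. Write $\log b_a=\sum_{r\ge a}t_r$, where $t_r\ge0$ and $\sum_rt_r=\log b_1$. We have $|L_i|(|L_i|-1)\le q_i^2/16+q_i/4$ and $q_{i+1}\ge\frac54q_i$. So the coefficient of $t_r$ in $\log(\Pi\prod_ab_a^{5-a})$ is at most
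\[
5r-\frac{r(r+1)}2+\frac{25}{144}r^2+\frac54r\le26.
\]
Thus $\Pi\prod_ab_a^{5-a}\le b_1^{26}\lessapprox R^{26}$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:generic}.\qed

\section{Sharpness of Theorems \ref{thm:main} and \ref{thm:many}}\label{sec:sharp}
We prove Theorem \ref{thm:sharp}. Squared edge lengths, or equivalently Gram matrices of the edges at one vertex, are additive under orthogonal decompositions of $\R^d$. Using them in place of lengths does not affect null sets.

\begin{proof}[Proof of (i)]
Let $E=[0,1]^{k-1}\times E_0\subset\R^k\subset\R^d$, where $E_0\subset\R$ is compact with Hausdorff and box dimension $\eps<1/m$. Fix the pins. The vector of squared lengths is a sum of two terms. The term from $[0,1]^{k-1}$ lies in a bounded part of an algebraic hypersurface. Indeed, if the projected pins are affinely independent, it satisfies the Cayley--Menger relation for $k+1$ points of $\R^{k-1}$, and otherwise it satisfies an affine relation by \eqref{eq:lift}. The term from $E_0$ lies in a set of box dimension at most $m\eps<1$. So the set of sums is null.
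\end{proof}

The other two examples have infinitesimal rotations as approximate symmetries, much like the train tracks of Katz and Tao \cite{KT}. Choose integers $n_1<n_2<\cdots$ with $n_{i-1}=o(n_i)$, and write $n=n_i$, $n'=n_{i-1}$. For each coordinate we specify which binary digits in $(n',n]$ are free; the others are zero. By the mass distribution principle, the resulting compact set has dimension at least $s$ if the total number of free digits in positions up to $t$ is at least $(s-o(1))t$. This is immediate to check in both examples.

\begin{proof}[Proof of (ii)]
Let $p=d-k$ and $0<\eps<4/(5k-d+1)$, and put $\beta=\eps/(2p)$. Define $E_0\subset\R^{1+p}$ by freeing the digits in $(n',\eps n/2]$ in the first coordinate, and those in $(n/2,n/2+\beta n]$ in each of the others. Then $\dim_H(E_0)\ge\eps$. Let $E=[0,1]^{k-1}\times E_0$.

We count the Gram matrices of $k$ edge vectors of $E_0$ up to $O(2^{-n})$. The first coordinates take $O(2^{k\eps n/2})$ values. The other coordinates form a $p\times k$ matrix $c+v+O(2^{-n})$. Here $c$ has bounded entries in $2^{-n'}\mathbb Z$, and so takes $2^{o(n)}$ values, while $v=O(2^{-n/2})$ has entries in a dyadic grid of spacing $\approx2^{-n/2-\beta n}$. Their Gram matrix is
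\[
c^Tc+(c^Tv+v^Tc)+O(2^{-n}).
\]
The linear map $v\mapsto c^Tv+v^Tc$ vanishes on $Zc$ for every skew-symmetric $Z$. Its rank is therefore at most $kp-\binom p2$ when $c$ has rank $p\le k$, and hence for all $c$ by semicontinuity. For fixed $c$, its rescaled values are integer points of size $2^{\beta n+o(n)}$ in a subspace of at most this dimension. In total there are at most $2^{(\gamma+o(1))n}$ Gram matrices, where
\[
\gamma=\frac{k\eps}2+\beta\Big(kp-\binom p2\Big)=\frac{5k-d+1}{4}\,\eps<1.
\]
The Gram matrices coming from $[0,1]^{k-1}$ lie in a bounded part of the hypersurface $\det=0$. So $T_k(E)$ is null.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $1<s<5/3$. In the first two coordinates free the digits in
\[
(n',sn/4]\cup(n/2,\ n/2+(s-1)n/4],
\]
and in the third those in $(n/2,n]$. The resulting set $E$ has dimension at least $s$.

Up to $O(2^{-n})$, two edges of a triangle in $E$ have the form $v_i=(a_i+b_i,\,c_i+h_i)$, $i=1,2$. Here $a_i\in\R^2$ and $c_i\in2^{-n'}\mathbb Z$ come from the digits up to $n/2$, and $b_i,h_i=O(2^{-n/2})$ come from the digits in $(n/2,n]$. There are $2^{(s+o(1))n}$ choices of $(a_1,a_2,c_1,c_2)$, and each determines the Gram matrix up to $O(2^{-n/2})$.

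Fix such a choice, and take a nonzero $u\in\mathbb Z^2$ with $u_1c_1+u_2c_2=0$ and $|u|\lesssim2^{n'}$. Then
\[
|u_1v_1+u_2v_2|^2=|u_1(a_1+b_1)+u_2(a_2+b_2)|^2+O(2^{-n+o(n)}),
\]
and $u_1b_1+u_2b_2$ takes $2^{(s-1)n/2+o(n)}$ values. This bounds the number of values, at scale $2^{-n}$, of one linear coordinate of the Gram matrix. Each of the other two takes $O(2^{n/2})$ values. So the Gram matrices are covered by $2^{(s+\frac{s-1}2+1+o(1))n}=o(2^{3n})$ balls of radius $2^{-n}$, and $T_2(E)$ is null.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFOPR} T. Borges, B. Foster, Y. Ou, E. Palsson and F. Romero Acosta, \emph{Falconer-type results for any finite graph with multiple pins}, arXiv:2603.01954.
\bibitem{BOP} T. Borges, Y. Ou and M. Pasquariello, \emph{From weighted paraboloid restriction to $k$-stars and distance graphs}, preprint, 2026.
\bibitem{BOZ} P. Bright, A. Ortiz and D. Zakharov, \emph{A continuum Beck-type theorem for hyperplanes}, arXiv:2510.10907.
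\bibitem{CGFS} F. Chung, R. Graham, P. Frankl and J. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986).
\bibitem{EHI} M. B. Erdo\u{g}an, D. Hart and A. Iosevich, \emph{Multiparameter projection theorems with applications to sums-products and finite point configurations in the Euclidean setting}, in Recent Advances in Harmonic Analysis and Applications, Springer, 2013.
\bibitem{Fal} K. J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika 29 (1982).
\bibitem{GILP} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, \emph{A group-theoretic viewpoint on Erd\H{o}s--Falconer problems and the Mattila integral}, Rev. Mat. Iberoam. 31 (2015).
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{IPPS} A. Iosevich, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Pinned simplices and connections to product of sets on paraboloids}, arXiv:2208.09841.
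\bibitem{KT} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001).
\bibitem{Mat} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.
\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026, github.com/openai/math.
\bibitem{Orp} T. Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE 12 (2019); arXiv:1710.11053.
\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274.
\bibitem{Ren} K. Ren, \emph{Discretized radial projections in $\R^d$}, arXiv:2309.04097.
\end{thebibliography}

\end{document}
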